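\documentclass[11pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hm}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Capillary hypersurfaces in unions of balls]{Sharp isoperimetric inequalities for capillary hypersurfaces in unions of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
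In this paper, we compare capillary drops in a container of curvature at most one, that is, in an arbitrary union of unit balls of $\R^{n+1}$, with drops in the unit ball. For every $n\geq 2$ and every contact angle $\theta\in(0,\frac\pi2]$, we show that the unit ball has the worst capillary isoperimetric constant among all such containers. We also show that the isoperimetric profile of the container lies above that of the ball, up to the volume cut off by the flat ball, in two cases: for every container if $\theta\leq\frac{\pi}{2n}$, and for every $\theta\leq\frac\pi2$ if the container is a smooth convex body in $\R^3$. The proofs move the container by its inner parallel sets and use no symmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we ask how far the sharp isoperimetric inequality for capillary hypersurfaces in the ball depends on the roundness of the ball. We begin with the notation. Let $\Omega\subset\R^{n+1}$ $(n\geq2)$ be an open set, called the container, and let $E\subset\Omega$ have finite volume and finite perimeter. Write $\partial^*E$ for its reduced boundary and $P(E;\Omega)=\Hm^n(\partial^*E\cap\Omega)$ for the area of its free surface. For a contact angle $\theta\in(0,\frac\pi2]$, the capillary energy of $E$ is
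\begin{equation*}
W_{1,\theta}(E;\Omega)=\frac1{n+1}\Big(P(E;\Omega)-\cos\theta\,\Hm^n(\partial^*E\cap\partial\Omega)\Big).
\end{equation*}
For $\Omega=\B^{n+1}$ this is the first capillary quermassintegral of \cite{SWX,WengXia}.

The models in the unit ball are the spherical caps $C_{\theta,r}$ of radius $r$ that meet $\mathbb S^n$ at the angle $\theta$, and their limit, the flat ball $C_{\theta,\infty}=\B^{n+1}\cap\{x_{n+1}=\cos\theta\}$. For $0<r\leq\infty$, let $f_0(r)$ and $f_1(r)$ be the volume and the energy of the convex region $\widehat{C_{\theta,r}}$ cut off by $C_{\theta,r}$. Both functions are strictly increasing. Put $v_\theta=f_0(\infty)$. The sharp inequality is known in the following two containers.

\begin{thmA}
Let $\theta\in(0,\frac\pi2]$.
\begin{enumerate}[$(i)$]
\item If $\Omega=\B^{n+1}$ and $0<|E|\leq v_\theta$, then
\begin{equation}\label{eq-profile}
W_{1,\theta}(E;\Omega)\geq (f_1\circ f_0^{-1})(|E|).
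\end{equation}
\item If $\Omega$ is the complement of a closed convex set with nonempty interior, then $W_{1,\theta}(E;\Omega)$ is at least the energy of a $\theta$-capillary spherical cap of volume $|E|$ in a half-space.
\end{enumerate}
\end{thmA}

Part $(i)$ goes back to Burago--Maz'ya \cite{BM} and Bokowski--Sperner \cite{BS} and is proved by spherical symmetrization; see also \cite{WangXia}, where all stable capillary hypersurfaces of the ball are classified. Part $(ii)$ is due to Choe, Ghomi and Ritor\'e \cite{CGR} for $\theta=\frac\pi2$, and to Fusco, Julin, Morini and Pratelli \cite{FJMP} for all angles.

Inequality \eqref{eq-profile} is the first of the Alexandrov--Fenchel inequalities in the ball. For convex capillary hypersurfaces, Scheuer--Wang--Xia \cite{SWX} and Weng--Xia \cite{WengXia} compared the $n$th quermassintegral with the lower ones, and Hu, Wei, Yang and Zhou \cite{HWYZ} compared every quermassintegral with the volume. Pan and Scheuer \cite{PS} obtained all comparisons for horocap-convex hypersurfaces. These works use flows built from the conformal Killing fields of the ball. Like symmetrization, they need a round container.

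Part $(ii)$ is of a different kind: it says that the half-space is extremal among containers of curvature at most zero. This suggests that the ball is extremal among containers of curvature at most one. The natural form of this condition is that $\Omega$ is \emph{a union of open unit balls}. It holds for every $C^1$ domain with an interior tangent unit ball at each boundary point, for the complement of every closed convex set, and, by Blaschke's rolling theorem \cite[\S3.2]{Sch}, for every smooth convex body with principal curvatures at most one. A union of unit balls may be unbounded and irregular, and it may have any topology and arbitrarily thin necks.

Our first result gives the best isoperimetric constant for the whole class.

\begin{thm}\label{thm-const}
Let $\Omega\subset\R^{n+1}$ $(n\geq2)$ be a union of open unit balls, and let $\theta\in(0,\frac\pi2]$. Then every set $E\subset\Omega$ of finite perimeter with $|E|\leq v_\theta$ satisfies
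\begin{equation}\label{eq-const}
W_{1,\theta}(E;\Omega)\geq f_1(\infty)\left(\frac{|E|}{v_\theta}\right)^{\frac n{n+1}}.
\end{equation}
Equality holds for $\Omega=\B^{n+1}$ and $E=\widehat{C_{\theta,\infty}}$.
\end{thm}

Let $\omega_m$ be the volume of the unit ball of $\R^m$. In the free boundary case, \eqref{eq-const} reads
\begin{equation*}
P(E;\Omega)\geq\omega_n\left(\frac{2|E|}{\omega_{n+1}}\right)^{\frac n{n+1}}\qquad\text{for }|E|\leq\frac{\omega_{n+1}}2 .
\end{equation*}
Thus the sharp relative isoperimetric inequality of the ball holds, with the same constant, in every union of unit balls.

Theorem \ref{thm-const} contains \eqref{eq-profile} at the volume $|E|=v_\theta$. Using it as a boundary condition, we obtain \eqref{eq-profile} at all smaller volumes in two cases.

\begin{thm}\label{thm-profile}
Assume one of the following.
\begin{enumerate}[$(i)$]
\item $\Omega\subset\R^{n+1}$ $(n\geq2)$ is a union of open unit balls and $\theta\in(0,\frac\pi{2n}]$.
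\item $\Omega\subset\R^3$ is a smooth bounded convex domain with principal curvatures at most one, and $\theta\in(0,\frac\pi2]$.
\end{enumerate}
Then \eqref{eq-profile} holds for every set $E\subset\Omega$ of finite perimeter with $0<|E|\leq v_\theta$.
\end{thm}

\begin{rem}
The complement of a convex set is a union of balls of any given radius. Letting the radius tend to infinity, Theorem \ref{thm-profile}$(i)$ gives Theorem A$(ii)$ for $\theta\leq\frac\pi{2n}$. In this range it therefore contains both parts of Theorem A. We expect \eqref{eq-profile} for all unions of unit balls and all $\theta\leq\frac\pi2$, but we do not prove this; see \S\ref{sec-further}.
\end{rem}

Comparison theorems under the opposite curvature hypothesis are of L\'evy--Gromov type and concern the volume-normalized profile. Bayle and Rosales \cite{BR} obtained one with the hemisphere as the model. Recently the Euclidean ball has been used as the model for manifolds with nonnegative curvature and uniformly convex boundary, by Xia and Zheng \cite{XZ} for surfaces and in \cite{Three} for three-manifolds. We are not aware of an earlier sharp comparison with the ball under an upper bound on the boundary curvature.

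The idea of the proofs is as follows. Write $\Omega=\{\dist(\cdot,Z)<1\}$ and consider all the containers $\Omega_R=\{\dist(\cdot,Z)<R\}$, $R\leq 1$. If the inequality fails, we minimize its weighted deficit over the drop, the contact angle and the radius $R$ together. Varying the volume and the angle controls the mean curvature of the free surface $\Sigma$ and the wetted area. Decreasing $R$ then bounds the measure of $\partial\Sigma$ from above, and this contradicts an isoperimetric inequality. The use of a minimizer to obtain a differential inequality for the profile follows Bavard--Pansu \cite{BP} and Kleiner \cite{Kl}. The isoperimetric inequalities on $\Sigma$ come from Brendle's version \cite{Br} of the Alexandrov--Bakelman--Pucci method \cite{Ca}.

The paper is organized as follows. In \S\ref{sec-2}, we describe the model caps and the basic properties of drops in a union of balls. In \S\ref{sec-3}, we prove two isoperimetric inequalities for hypersurfaces of bounded mean curvature. In \S\ref{sec-4}, we estimate the energy of a drop in a shrinking container. Theorems \ref{thm-const} and \ref{thm-profile} are proved in \S\ref{sec-5}. The appendix contains two elementary lemmas.

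\section{Drops in a union of balls}\label{sec-2}

From now on, $N=n+1$, $c=\cos\theta$ and $s=\sin\theta$. The mean curvature $H$ is the sum of the principal curvatures with respect to the outer unit normal $\nu$.

\subsection{The model caps}
Let $A_0=\omega_ns^n$ be the area of the flat ball $C_{\theta,\infty}$, and let $D_0$ be the area of the part of $\mathbb S^n$ that it cuts off. Put $v(c)=v_\theta$ and $e(c)=A_0-cD_0=Nf_1(\infty)$. Differentiating in $c$ and using the divergence theorem, we find
\begin{equation}\label{eq-flat}
v'=-A_0,\qquad e'=-D_0,\qquad Nv=D_0-cA_0,\qquad 0\leq v,e\leq(1-c)A_0 .
\end{equation}
Note that $v(0)=\omega_N/2$ and $e(0)=\omega_n$.

For $0\leq V\leq v(c)R^N$, let
\begin{equation*}
I(V,c,R)=NR^n\,(f_1\circ f_0^{-1})(V/R^N),\qquad I(0,c,R)=0 .
\end{equation*}
This is $N$ times the energy of the cap of volume $V$ in a ball of radius $R$. The function $I$ is continuous, and smooth where $0<V<v(c)R^N$.

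Let $R=1$ and $0<V<v(c)$. Denote by $1/k$ the radius of the cap, by $A_*$ its area, by $D_*$ the wetted area, and by $L_*$ the measure of its boundary. Let $\alpha$ be the angular radius of the wetted region, and $\beta$ that of the cap on its own sphere. Then $\alpha,\beta>0$, $\alpha+\beta=\theta$ and $k\sin\alpha=\sin\beta$. Also $L_*=n\omega_n\sin^{n-1}\alpha$ and $A_*\geq\omega_n\sin^n\alpha$. Hence
\begin{equation}\label{eq-cap}
k+c=s\cot\alpha,\qquad \frac{L_*}{A_*}\leq\frac n{\sin\alpha}.
\end{equation}
At such a point,
\begin{equation}\label{eq-dI}
\partial_VI=nk,\qquad\partial_cI=-D_*,\qquad\partial_RI=sL_*-n(k+c)D_* .
\end{equation}
The first two identities follow from the first variation formula. For the third, keep the sphere containing the cap fixed and vary $R$. The volume, the area and the wetted area then change at the rates $D_*$, $L_*/s$ and $cL_*/s+nD_*$.

Since $k$ decreases as $V$ increases, $I$ is increasing and concave in $V$. In particular,
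\begin{equation}\label{eq-concave}
\frac{V_1}{V_2}I(V_2,c,R)\leq I(V_1,c,R)\leq e(c)R^n\qquad\text{for }0<V_1\leq V_2\leq v(c)R^N.
\end{equation}

\subsection{Area and wetted area}
Let $Z\subset\R^N$ be compact and nonempty. Put $\rho=\dist(\cdot,Z)$ and $\Omega_t=\{\rho<t\}$. Then $|\nabla\rho|=1$ almost everywhere outside $Z$. Since $\rho$ is the infimum of the functions $|x-z|$, $z\in Z$, we have, in the sense of distributions,
\begin{equation}\label{eq-lap}
\Delta\rho\leq\frac n\rho\quad\text{outside }Z,\qquad\qquad\Delta\frac{\rho^2}2\leq N\quad\text{in }\R^N.
\end{equation}
We write $\rho_\delta$ for a mollification of $\rho$, so that $|\nabla\rho_\delta|\leq1$.

A \emph{drop} in $\Omega_R$ is a measurable set $E\subset\Omega_R$ with $P(E;\Omega_R)<\infty$. For $0<t\leq R$, define
\begin{equation*}
V(t)=|E\cap\Omega_t|,\qquad A(t)=P(E;\Omega_t),\qquad D(t)=V'(t),\qquad\E_c(t)=A(t)-cD(t).
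\end{equation*}
By the coarea formula $V$ is absolutely continuous, so $D$ is defined almost everywhere. We omit the argument when $t=R$.

\begin{lem}\label{lem-mono}
The function $D$ has a left-continuous representative on $(0,R]$. For $c\in[0,1]$, the function
\begin{equation*}
m_c(t)=\E_c(t)+nc\int_{R/2}^t\frac{D(\tau)}\tau\,d\tau
\end{equation*}
is nondecreasing, and every nonnegative $\eta\in C_c^\infty((0,R))$ satisfies
\begin{equation}\label{eq-shell}
\int\eta\,dm_c\geq s\limsup_{\delta\to0}\int_{\partial^*E}\eta(\rho_\delta)\,|\nabla^\top\rho_\delta|\,d\Hm^n,
\end{equation}
where $\nabla^\top$ is the tangential gradient. Moreover,
\begin{equation}\label{eq-trace}
D\leq A+\frac{NV}R,\qquad P(E;\R^N)\leq A+D .
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $s|\nabla^\top\rho_\delta|\leq1+c\langle\nabla\rho_\delta,\nu\rangle$. Multiply by $\eta(\rho_\delta)$, integrate over $\partial^*E$ and apply the Gauss--Green formula:
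\begin{equation*}
s\int_{\partial^*E}\eta(\rho_\delta)|\nabla^\top\rho_\delta|\leq\int_{\partial^*E}\eta(\rho_\delta)+c\int_E\Big(\eta'(\rho_\delta)|\nabla\rho_\delta|^2+\eta(\rho_\delta)\Delta\rho_\delta\Big).
\end{equation*}
By \eqref{eq-lap} and the coarea formula, the upper limit of the right-hand side is at most
\begin{equation*}
\int\eta\,dA+c\int\Big(\eta'+\frac nt\eta\Big)D\,dt .
\end{equation*}
This is \eqref{eq-shell}, with $dm_c$ the distributional derivative. In particular $m_c$ agrees almost everywhere with a nondecreasing function. Taking $c=1$, we see that $D$ has a left-continuous representative on $(0,R)$. Its limit at $R$ exists and is finite, because $D\geq0$, $A$ is bounded and $D$ is integrable.

Let $\chi$ be a smooth nonincreasing function that equals $1$ on $(-\infty,R-\e]$ and vanishes near $[R,\infty)$. Apply the Gauss--Green formula in the same way to the vector field $\chi(\rho)\nabla(\rho^2/2)$. We get $\int|\chi'|\,tD\,dt\leq RA+NV$. Also, the total variation of $\chi(\rho)\mathbf 1_E$ is at most $A+\int|\chi'|D\,dt$. Letting $\e\to0$ gives \eqref{eq-trace}.
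\end{proof}

We always use this representative. If $\partial\Omega_R$ is smooth, then by the trace theorem $D=\Hm^n(\partial^*E\cap\partial\Omega_R)$, so that $\E_c=NW_{1,\theta}(E;\Omega_R)$. By \eqref{eq-trace}, every drop satisfies
\begin{equation}\label{eq-coercive}
\E_c\geq(1-c)A-\frac{NV}R .
\end{equation}

\begin{lem}\label{lem-compact}
Let $E_j$ be drops in $\Omega_{R_j}$, with $R_j\to R>0$ and $c_j\to c\in[0,1)$, $c_j\geq0$. Suppose that their energies $\E_{c_j}$ are bounded above. Then a subsequence converges in $L^1$ to a drop $E$ in $\Omega_R$ whose energy $\E_c$ is at most the lower limit of these energies.
\end{lem}

\begin{proof}
By \eqref{eq-trace} and \eqref{eq-coercive}, the sets $E_j$ have bounded perimeter. Hence a subsequence converges in $L^1$ to a drop $E$ in $\Omega_R$. For small $\e>0$ and large $j$, the monotonicity of $m_{c_j}$ gives
\begin{equation*}
A_j(R_j)-c_jD_j(R_j)\geq\frac1\e\int_{R-2\e}^{R-\e}A_j(t)\,dt-c_j\frac{V_j(R-\e)-V_j(R-2\e)}\e-\frac{n\,|\Omega_{R_j}\setminus\Omega_{R-2\e}|}{R-2\e}.
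\end{equation*}
The first term on the right is lower semicontinuous under $L^1$ convergence, and the other two converge. Let $j\to\infty$ and then $\e\to0$.
\end{proof}

The next lemma reduces the general container to a finite union of balls.

\begin{lem}\label{lem-reduce}
Let $\Omega$ be a union of open unit balls, and let $E\subset\Omega$ have finite volume and perimeter. There are finite sets $Z_j$ such that the drops $E_j=E\cap\{\dist(\cdot,Z_j)<1\}$ have volumes $V_j\uparrow|E|$ and bounded wetted areas $D_j$, and
\begin{equation*}
\limsup_{j\to\infty}\,(A_j-cD_j)\leq NW_{1,\theta}(E;\Omega).
\end{equation*}
\end{lem}

\begin{proof}
Countably many of the balls cover $\Omega$. Let $Z_j$ consist of the centres of the first $j$ of them. Then $A_j\leq P(E;\Omega)$ and $E_j\to E$ in $L^1$. By \eqref{eq-trace}, the $D_j$ are bounded and $A_j-cD_j\leq(1+c)P(E;\Omega)-cP(E_j;\R^N)$. The claim follows from the lower semicontinuity of the perimeter, since $NW_{1,\theta}(E;\Omega)=(1+c)P(E;\Omega)-cP(E;\R^N)$.
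\end{proof}

\section{Hypersurfaces of bounded mean curvature}\label{sec-3}

In this section, $M\subset\R^N$ is a compact smooth hypersurface with unit normal $\nu$ and second fundamental form $h$. Its boundary is smooth, possibly empty, and has outward conormal $\mu$. We use the following form of Brendle's argument \cite{Br}.

\begin{lem}\label{lem-abp}
Let $\sigma>0$, and let $u\in C^2(M)$ satisfy $\nabla_\mu u=\sigma$ on $\partial M$. If $\varrho\geq0$ is a Borel function on $\R^N$ that vanishes for $|\xi|\geq\sigma$, then
\begin{equation*}
\int_{\R^N}\varrho\,d\xi\leq\int_M\int_\R\varrho(\nabla u+y\nu)\left(\frac{\Delta u+yH}n\right)_+^n dy\,d\Hm^n .
\end{equation*}
\end{lem}

\begin{proof}
If $|\xi|<\sigma$, the function $u-\langle\xi,x\rangle$ has positive conormal derivative, so it attains its minimum at an interior point. There $\xi=\nabla u+y\nu$ for some $y$, and $\nabla^2u+yh\geq0$. The map $(x,y)\mapsto\nabla u+y\nu$ has Jacobian $|\det(\nabla^2u+yh)|$. The claim follows from the area formula and the arithmetic-geometric mean inequality.
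\end{proof}

In the first inequality below, the mean curvature causes a loss of second order only. This is what Theorem \ref{thm-const} needs. The density in the proof is the one used in \cite{BE}.

\begin{prop}\label{prop-iso1}
If $|H|\leq H_0$ on $M$, then
\begin{equation*}
|M|\left[\left(\frac{|\partial M|}{|M|}+H_0\right)^n+\left(\frac{|\partial M|}{|M|}-H_0\right)_+^n\right]\geq2n^n\omega_n .
\end{equation*}
\end{prop}

\begin{proof}
Passing to the component with the least ratio $|\partial M|/|M|$ does not increase the left-hand side, so we may assume that $M$ is connected. Put $x_0=|\partial M|/|M|$, and solve $\Delta u=x_0$ in $M$ with $\nabla_\mu u=1$ on $\partial M$. Apply Lemma \ref{lem-abp} with $\varrho=(1-|\xi|^2)^{-1/2}$ on the unit ball. This density has integral $\pi$ along every chord, so its total integral is $\pi\omega_n$. On the chord $y\mapsto\nabla u+y\nu$ it is even in $y$, and $|y|\leq1$. By convexity,
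\begin{equation*}
(x_0+yH)_+^n+(x_0-yH)_+^n\leq(x_0+H_0)^n+(x_0-H_0)_+^n .
\end{equation*}
Hence $\pi\omega_n\leq\frac\pi2n^{-n}|M|\big[(x_0+H_0)^n+(x_0-H_0)_+^n\big]$.
\end{proof}

The second inequality is sharp for spherical caps.

\begin{prop}\label{prop-iso2}
Let $A_*$ and $L_*$ be the area and the boundary measure of a cap of angular radius $\beta\leq\frac\pi{2n}$ on a sphere of radius $1/k$. If $|H|\leq nk$ on $M$ and $|M|<A_*$, then
\begin{equation*}
|\partial M|\geq\frac{L_*}{A_*}|M| .
\end{equation*}
\end{prop}

\begin{proof}
By scaling, let $k=1$. Let $S_\gamma\subset\mathbb S^n$ be the cap $\{\psi<\gamma\}$, where $\psi$ is the distance from a pole $o$. Write $A_\gamma=|S_\gamma|$ and $L_\gamma=|\partial S_\gamma|$. A closed component of $M$ would have area at least $|\mathbb S^n|$, because its Gauss map covers $\mathbb S^n$ from points where $0\leq\det h\leq1$. Since the inequality is additive, we may assume that $M$ is connected and $\partial M\neq\emptyset$.

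We first solve, for a function $u$ and a constant $\sigma>0$, the problem
\begin{equation*}
\Delta u=na\ \text{ in }M,\qquad\nabla_\mu u=\sigma\ \text{ on }\partial M,\qquad a:=\sqrt{\max\{1-|\nabla u|^2,\cos^2\beta\}} .
\end{equation*}
Given $w\in C^1(M)$, compute $a$ from $w$, put $\sigma=n\int_Ma/|\partial M|$, and let $u$ be the solution of the linear problem with mean zero. By the $W^{2,p}$ estimates, $w\mapsto u$ is continuous with precompact image in $C^1(M)$. Schauder's theorem gives a fixed point. It belongs to $C^2(M)$, since $a$ is a Lipschitz function of $\nabla u$.

We claim that
\begin{equation}\label{eq-claim}
|\{a>\cos\gamma\}|\geq A_\gamma\qquad\text{if }0<\gamma\leq\beta\text{ and }\sin\gamma\leq\sigma .
\end{equation}
Let $T_n$ be the Chebyshev polynomial. Put $p=\cos\gamma$ and $b=\sqrt{1-|\xi|^2}$, and define
\begin{equation*}
\varrho(\xi)=\frac{T_n(p/b)}{b^n\sqrt{b^2-p^2}}\qquad\text{for }|\xi|<\sin\gamma,
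\end{equation*}
with $\varrho=0$ elsewhere. We have $T_n(p/b)=\cos(n\arccos(p/b))\geq0$, because $\arccos(p/b)\leq\gamma\leq\frac\pi{2n}$. The line $\xi=\nabla u+y\nu$ meets the ball $|\xi|<\sin\gamma$ only if $a>p$, and then $b^2=a^2-y^2$ along it. Since $|H|\leq n$,
\begin{equation*}
\Big(a+\frac{yH}n\Big)^n+\Big(a-\frac{yH}n\Big)^n\leq(a+y)^n+(a-y)^n=2b^nT_n(a/b).
\end{equation*}
By Lemma \ref{lem-cormack}, the inner integral in Lemma \ref{lem-abp} is therefore at most
\begin{equation*}
2\int_p^a\frac{T_n(p/b)\,T_n(a/b)\,b\,db}{\sqrt{b^2-p^2}\sqrt{a^2-b^2}}=\pi .
\end{equation*}
Thus $\int\varrho\leq\pi|\{a>p\}|$. Now repeat the computation on $S_\gamma$ with $u=-\cos\psi$. There $a=\cos\psi$, $\Delta u=na$ and $\nabla u+y\nu=(a+y)\nu-o$. This map has Jacobian $(a+y)^n$ and covers the ball $|\xi|<\sin\gamma$ exactly once, so every step is an equality. Hence $\int\varrho=\pi A_\gamma$, and \eqref{eq-claim} follows.

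Since $|M|<A_\beta$, \eqref{eq-claim} shows that $\sigma=\sin\gamma$ for some $\gamma<\beta$, and that $|M|\geq A_\gamma$. Integrating \eqref{eq-claim} over the levels of $a$ gives $\int_M(a-\cos\beta)\geq\int_{S_\gamma}(\cos\psi-\cos\beta)$. As $n\int_{S_\gamma}\cos\psi=L_\gamma\sin\gamma$, we obtain
\begin{equation}\label{eq-line}
|\partial M|\sin\gamma=n\int_Ma\geq L_\gamma\sin\gamma+n\cos\beta\,(|M|-A_\gamma).
\end{equation}
It remains to show that the right-hand side is at least $\sin\gamma\,|M|L_\beta/A_\beta$. Both expressions are affine in $|M|$, so we check the two endpoints. At $|M|=A_\gamma$ this holds because $L_\gamma/A_\gamma$ is decreasing in $\gamma$. At $|M|=A_\beta$ the difference is
\begin{equation*}
\Xi(\gamma)=(L_\gamma-L_\beta)\sin\gamma+n\cos\beta\,(A_\beta-A_\gamma).
\end{equation*}
Here $\Xi(\beta)=0$, and
\begin{equation*}
\Xi'(\gamma)=nL_\gamma(\cos\gamma-\cos\beta)-L_\beta\cos\gamma\leq L_\beta\cos\gamma\,\big(n(1-\cos\beta)-1\big)\leq0,
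\end{equation*}
since $n\beta^2/2<1$. So $\Xi(\gamma)\geq0$.
\end{proof}

\section{Shrinking the container}\label{sec-4}

We call a drop $E$ in $\Omega_R$ \emph{locally minimizing} if $A>0$ and if $A$ cannot be decreased by modifications of $E$ that preserve the volume, are compactly supported in $\Omega_R$, and are small in $L^1$. Such modifications do not change $D$.

We recall the interior regularity theory \cite{GMT,Ma}. For a locally minimizing drop, $\Sigma=\partial^*E\cap\Omega_R$ is a smooth hypersurface of constant mean curvature $H$. The singular set $(\overline\Sigma\setminus\Sigma)\cap\Omega_R$ is relatively closed and has $\Hm^{n-1}$-measure zero. Locally uniformly in $\Omega_R$, the area of $\Sigma$ in a ball of radius $r$ is at most $Cr^n$. Deforming $\Sigma$ near one of its points, we can \emph{adjust the volume} by any small amount $\sigma$. This changes $A$ by $H\sigma+O(\sigma^2)$ and leaves $D$ fixed.

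No regularity of $\Sigma$ along $\partial\Omega_R$ is assumed. In place of the measure of $\partial\Sigma$, we use
\begin{equation*}
L=\sup_{\kappa>0}L^{\kappa},\qquad L^\kappa=\inf\big\{|\partial M|:\ M\subset\Sigma\text{ a compact smooth domain},\ |\Sigma\setminus M|<\kappa\big\}.
\end{equation*}
By passing to the limit, Propositions \ref{prop-iso1} and \ref{prop-iso2} hold with $A$ and $L$ in place of $|M|$ and $|\partial M|$.

\begin{prop}\label{prop-shrink}
Let $E$ be a locally minimizing drop in $\Omega_R$, and let $c\in[0,1)$. Then $V(R-\e)=V-\e D+o(\e)$, and
\begin{equation}\label{eq-shrink}
\liminf_{\e\downarrow0}\frac{\E_c(R)-\E_c(R-\e)}\e\geq sL-\frac{nc}RD .
\end{equation}
\end{prop}

\begin{proof}
The first assertion follows from the left-continuity of $D$. For the second, fix $\kappa>0$, and let $\e$ be so small that $A(R)-A(R-\e)<\kappa/2$. Take $\eta\in C_c^\infty((R-\e,R))$ with $0\leq\eta\leq1$ and $m=\int\eta>0$. Put
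\begin{equation*}
g=\int_{\rho_\delta}^R\eta(t)\,dt .
\end{equation*}
For small $\delta$, the smooth function $g$ has compact support in $\Omega_R$, satisfies $0\leq g\leq m$, and equals $m$ on $\Omega_{R-\e}$.

Let $0<\kappa'<\kappa/2$. Cover the singular points in the support of $g$ by finitely many balls with $\sum r_i^{n-1}$ small. The product of the standard cutoff functions of these balls is a smooth function $0\leq\zeta\leq1$ that vanishes near those points and satisfies
\begin{equation*}
\int_\Sigma|\nabla\zeta|<\kappa',\qquad|\Sigma\cap\{\zeta<1\}|<\kappa'.
\end{equation*}
By Sard's theorem, for almost every $\tau\in(0,m)$ the set $\Sigma\cap\{\zeta g\geq\tau\}$ is a compact smooth domain in $\Sigma$. It omits an area less than $\kappa$. The coarea formula gives
\begin{equation*}
mL^\kappa\leq\int_\Sigma|\nabla^\top(\zeta g)|\leq\int_\Sigma\eta(\rho_\delta)|\nabla^\top\rho_\delta|+m\kappa' .
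\end{equation*}
Let $\kappa'\to0$, use \eqref{eq-shell}, and let $m\to\e$. We obtain $m_c(R)-m_c(R-\e)\geq s\e L^\kappa$. Now divide by $\e$, and let $\e\to0$ and then $\kappa\to0$.
\end{proof}

The set $E\cap\Omega_{R-\e}$ is a drop in $\Omega_{R-\e}$ with energy $\E_c(R-\e)$. It will be our competitor. Each time we use it, minimality bounds the left-hand side of \eqref{eq-shrink} from above, so $L$ is finite.

\section{Proofs of Theorem \ref{thm-const} and Theorem \ref{thm-profile}}\label{sec-5}

\subsection{Proof of Theorem \ref{thm-const}}
The main step is the following case.

\begin{prop}\label{prop-flat}
Let $Z$ be finite, $0<R\leq1$ and $c\in[0,1)$. Every drop in $\Omega_R$ with $V=v(c)R^N$ satisfies $\E_c\geq e(c)R^n$.
\end{prop}

\begin{proof}
\textbf{Step 1: an extremal drop.} We work in a larger class. A pair $(E,R)$ is admissible if $0<R\leq1$, $E$ is a drop in $\Omega_R$, and
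\begin{equation}\label{eq-minor}
|E\cap B_R(z)|\leq v(0)R^N=\tfrac12|B_R|\qquad\text{for all }z\in Z .
\end{equation}
If $V\leq v(0)R^N$, then \eqref{eq-minor} is automatic, and we define $c\in[0,1]$ by $V=v(c)R^N$. Otherwise we put $c=0$. It suffices to show that
\begin{equation*}
\F(E,R):=\E_c-e(c)R^n\geq0
\end{equation*}
for all admissible pairs. Suppose that this fails.

Choose $R_0>0$ such that the closed balls of radius $R_0$ about the points of $Z$ are disjoint. Let $R\leq R_0$, and let $V_i$ be the volumes of $E$ in the separate balls. Then $V_i\leq v(c)R^N$. By Theorem A$(i)$ and \eqref{eq-concave},
\begin{equation*}
\E_c\geq\sum_iI(V_i,c,R)\geq\frac V{v(c)R^N}\,e(c)R^n\geq e(c)R^n
\end{equation*}
whenever $V>0$. So $\F\geq0$ for $R\leq R_0$. For $R\geq R_0$, \eqref{eq-coercive} gives $\F\geq-NV/R-e(c)R^n$. This bound is uniform, and it tends to $0$ as $V\to0$.

By Lemma \ref{lem-compact}, the function $\F/R^{n+1}$ therefore attains a negative minimum at an admissible pair $(E,R)$, with $V>0$ and $c<1$. After a dilation we may assume that $R=1$; only radii $R\leq 1$ are used below.

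The constraint \eqref{eq-minor} is not active at this pair. This is clear if $c>0$. If $c=0$, then $\F<0$ means that $A<\omega_n$. By Theorem A$(i)$, $E$ then bisects none of the finitely many balls $B_1(z)$, so all inequalities in \eqref{eq-minor} are strict. Also $A>0$, for otherwise $E$ would contain a component of $\Omega_1$ and hence one of these balls. Thus $E$ is locally minimizing.

\textbf{Step 2: the variations.} Put $y=D_0-D$. Suppose first that $V=v(c)$. Replace $c$ by $c+\e$ and adjust the volume to $v(c+\e)$. By \eqref{eq-flat}, $\F$ changes by $\e(y-HA_0)+o(\e)$. If $c>0$, both signs of $\e$ are allowed, so $y=HA_0$. If $c=0$, we get $y\geq HA_0$. In this case we may also increase the volume, keeping $c=0$, which gives $H\geq0$. Finally, if $V>v(0)$, the volume can be changed in both directions, so $H=0$. In all cases,
\begin{equation}\label{eq-y}
cy=cHA_0,\qquad Hy\geq H^2A_0 .
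\end{equation}

Next consider $E\cap\Omega_{1-\e}$ as a drop in $\Omega_{1-\e}$. If $V=v(c)$, adjust its volume to $v(c)(1-\e)^N$, which is a change of $\e(D-Nv)+o(\e)$. If $V>v(0)$, make no adjustment. The value of $c$ is unchanged. By Proposition \ref{prop-shrink}, the new value of $\F$ is at most
\begin{equation*}
\F-\e\big[sL-ncD+H(Nv-D)-ne\big]+o(\e).
\end{equation*}
By minimality it is at least $(1-\e)^{n+1}\F$. Hence the bracket is at most $(n+1)\F$. Using \eqref{eq-flat} and \eqref{eq-y}, we get
\begin{equation}\label{eq-main1}
\begin{aligned}
(n+1)\F&\geq sL-nA_0+(nc+H)y-cHA_0\\
&\geq sL-nA_0+\big((n-1)cH+H^2\big)A_0 .
\end{aligned}
\end{equation}

\textbf{Step 3: the contradiction.} Define
\begin{equation*}
a=\frac A{A_0},\qquad\ell=\frac{sL}{nA_0},\qquad t=1-cH .
\end{equation*}
By \eqref{eq-y}, $\F=A-A_0+cy=(a-t)A_0$. So $0<a<t$. Put $w=(cH-H^2)/t$. Then $w\leq1$, because $1-2cH+H^2\geq0$. Since $n-(n-1)cH-H^2=(n+w)t$, inequality \eqref{eq-main1} gives
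\begin{equation*}
n\ell\leq(n+w)t+(n+1)(a-t)\leq(n+w)a .
\end{equation*}
Now apply Proposition \ref{prop-iso1} with $H_0=|H|$, and use $(1+x/n)_+^n\leq\exp(x)$:
\begin{equation*}
2\leq a\left[\Big(\frac\ell a+\frac{s|H|}n\Big)^n+\Big(\frac\ell a-\frac{s|H|}n\Big)_+^n\right]\leq2a\exp(w)\cosh(sH)<2t\exp(w)\cosh(sH).
\end{equation*}
With $q=sH$ we have $H^2=(1-t)^2+q^2$, and hence $w=1-t-q^2/t$. By Lemma \ref{lem-cosh}, the right-hand side is at most $2$. This is a contradiction.
\end{proof}

We can now prove Theorem \ref{thm-const}. Suppose first that $|E|=v_\theta$, and take the drops $E_j$ of Lemma \ref{lem-reduce}. Their volumes are $v(c_j)$, where $c_j\to c$. Proposition \ref{prop-flat} gives $A_j-c_jD_j\geq e(c_j)$. Since the $D_j$ are bounded, $NW_{1,\theta}(E;\Omega)\geq e(c)$, which is \eqref{eq-const}.

If $0<|E|<v_\theta$, write $|E|=v_\theta R^N$ with $R<1$. A union of unit balls is also a union of balls of radius $R$. So the previous case applies to $E/R\subset\Omega/R$, and scaling back gives \eqref{eq-const}. \qed

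\subsection{The deficit at smaller volumes}\label{sec-deficit}
For $0<R\leq1$, $c\in[0,1)$ and a drop in $\Omega_R$ with $V\leq v(c)R^N$, put
\begin{equation*}
\G(E,c,R)=\E_c-I(V,c,R).
\end{equation*}
By \eqref{eq-flat}, \eqref{eq-concave} and \eqref{eq-coercive},
\begin{equation}\label{eq-Gbound}
\G\geq-(N+1)(1-c)\,\omega_ns^nR^n .
\end{equation}
We assume that $Z$ is finite or that all the $\partial\Omega_R$ are smooth. Then $\G\geq0$ when $V=v(c)R^N$, by Proposition \ref{prop-flat} or Theorem \ref{thm-const}. Also $\G=0$ when $V=0$.

In both parts of Theorem \ref{thm-profile}, we shall obtain a negative minimum of $\G$ divided by a positive function of $(c,R)$. After a dilation, $R=1$ at the minimum. There $0<V<v(c)$, and $E$ is locally minimizing, since $A>0$ as before. Let $k,\alpha,\beta,A_*,D_*,L_*$ belong to the model cap with the same $V$ and $c$. Put $y=D_*-D$. Adjusting the volume and using \eqref{eq-dI}, we find
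\begin{equation}\label{eq-var}
H=nk,\qquad\partial_c\G=y,\qquad\G=A-A_*+cy .
\end{equation}
By Proposition \ref{prop-shrink} and \eqref{eq-dI},
\begin{equation}\label{eq-varR}
\G(E\cap\Omega_{1-\e},c,1-\e)\leq\G-\e\big[s(L-L_*)+n(k+c)y\big]+o(\e).
\end{equation}

\subsection{Proof of Theorem \ref{thm-profile}$(i)$}
By Lemma \ref{lem-reduce} and the continuity of $I$, it suffices to show that $\G\geq0$ when $Z$ is finite and $c\geq\cos\frac\pi{2n}$. Suppose not. In this range of $c$, consider
\begin{equation*}
\frac{\G(E,c,R)}{(1-c)R^n}.
\end{equation*}
By \eqref{eq-Gbound}, this quotient is bounded below, and its lower limit as $c\to1$ is nonnegative. For $R\leq R_0$ it is nonnegative, by Theorem A$(i)$ and \eqref{eq-concave}. So Lemma \ref{lem-compact} gives a negative minimum, and \S\ref{sec-deficit} applies.

Put $\delta=-\G>0$. Since $c$ may be increased, \eqref{eq-var} gives
\begin{equation}\label{eq-ydelta}
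y\geq\frac\delta{1-c},\qquad A=A_*-cy-\delta<A_* .
\end{equation}
Since $R$ may be decreased, \eqref{eq-varR} gives
\begin{equation}\label{eq-main2}
s(L-L_*)+n(k+c)y\leq-n\delta .
\end{equation}
We have $H=nk$ and $\beta<\theta\leq\frac\pi{2n}$. Proposition \ref{prop-iso2} and \eqref{eq-cap} therefore yield
\begin{equation*}
L-L_*\geq-\frac{L_*}{A_*}(cy+\delta)\geq-\frac n{\sin\alpha}(cy+\delta).
\end{equation*}
Recall that $k+c=s\cot\alpha$ and $\alpha<\theta$. By \eqref{eq-ydelta}, the left-hand side of \eqref{eq-main2} is at least
\begin{equation*}
\frac{ns}{\sin\alpha}\big[(\cos\alpha-c)y-\delta\big]\geq-n\delta\,\frac s{1-c}\cdot\frac{1-\cos\alpha}{\sin\alpha}=-n\delta\,\frac{\tan(\alpha/2)}{\tan(\theta/2)}>-n\delta .
\end{equation*}
This contradicts \eqref{eq-main2}. \qed

\subsection{Proof of Theorem \ref{thm-profile}$(ii)$}
Here $n=2$. Let $Z=\{x\in\Omega:\dist(x,\partial\Omega)\geq1\}$. By Blaschke's rolling theorem, $\Omega=\Omega_1$. For $0<R\leq1$, the boundary of $\Omega_R$ is a smooth inner parallel surface of $\partial\Omega$, with principal curvatures in $[0,1/R]$.

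Suppose that $\G$ takes a negative value, and minimize $\G/R$ over all $c\in[0,1)$, $R\in(0,1]$ and all drops with $V\leq v(c)R^3$. By \eqref{eq-Gbound}, a minimizing sequence stays away from $R=0$ and $c=1$. So there is a negative minimum, and \S\ref{sec-deficit} applies. After the dilation, $S=\partial\Omega_1$ has principal curvatures in $[0,1]$.

By \eqref{eq-var}, $y\geq0$, and $y=0$ if $c>0$. By \eqref{eq-varR}, $s(L-L_*)+2(k+c)y\leq\G<0$. Hence $L<L_*$.

The drop $E$ minimizes the capillary energy at fixed volume in a smooth domain of $\R^3$. By the boundary regularity theory \cite{Ta,DM}, $\overline\Sigma$ is a smooth compact surface that meets $S$ at the angle $\theta$, and $\partial\Sigma$ is the boundary of the wetted region. Choose a tangent vector field on $\overline\Sigma$ of length at most one that equals $\mu$ on $\partial\Sigma$. The divergence theorem on the domains $M$ in the definition of $L$ shows that $|\partial\Sigma|\leq L$. Thus
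\begin{equation}\label{eq-short}
|\partial\Sigma|<L_* .
\end{equation}
We treat two cases.

\textbf{Case 1: $c>0$.} Then $D=D_*<2\pi$. Let $J$ be the isoperimetric profile of the surface $S$. Since $S$ has nonnegative Gauss curvature, $J$ is concave \cite{BP}. It is also symmetric about $|S|/2$, and $|S|\geq4\pi$ by the Gauss--Bonnet theorem. So $J$ is nondecreasing on $[0,2\pi]$.

At a point of differentiability, $J'(x)$ is the geodesic curvature of the boundary of an isoperimetric region of area $x$. As a space curve, this boundary has curvature at most $\sqrt{1+J'^2}$. Fenchel's theorem gives $J^2(1+J'^2)\geq4\pi^2$. Hence $JJ'\geq\sqrt{4\pi^2-J^2}$ as long as $J<2\pi$. Integrating, we obtain $J(x)^2\geq4\pi x-x^2$ on $[0,2\pi]$. Therefore
\begin{equation*}
|\partial\Sigma|^2\geq4\pi D_*-D_*^2=L_*^2,
\end{equation*}
which contradicts \eqref{eq-short}.

\textbf{Case 2: $c=0$.} Then $A<A_*$ by \eqref{eq-var}. Since $\alpha+\beta=\frac\pi2$, we have $k^2A_*+L_*=2\pi(1-\cos\beta)+2\pi\sin\alpha=2\pi$. It is enough to prove
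\begin{equation}\label{eq-LY}
k^2A+|\partial\Sigma|\geq2\pi,
\end{equation}
for this contradicts \eqref{eq-short}. If $\partial\Sigma=\emptyset$, \eqref{eq-LY} follows from Willmore's inequality. Otherwise we use the Li--Yau argument \cite{LY}, which was adapted to free boundaries by Volkmann \cite{Vo}.

Fix $p\in\partial\Sigma$ and let $Y=(x-p)/|x-p|^2$. Then $\operatorname{div}_\Sigma Y=2\langle Y,\nu\rangle^2$. At $x\in\partial\Sigma$, the conormal $\mu$ is the outer normal of $S$. The open unit ball about $x-\mu$ lies in $\Omega_1$, so it does not contain $p$. This means that $\langle Y,\mu\rangle\leq\frac12$. Apply the divergence theorem on $\Sigma\setminus B_\e(p)$ and let $\e\to0$. Since $H=2k$, we get
\begin{equation*}
\pi=\int_\Sigma\big(2k\langle Y,\nu\rangle-2\langle Y,\nu\rangle^2\big)+\int_{\partial\Sigma}\langle Y,\mu\rangle\leq\frac{k^2}2A+\frac12|\partial\Sigma| .
\end{equation*}
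This is \eqref{eq-LY}.

Both cases are impossible, so $\G\geq0$. Taking $R=1$ gives \eqref{eq-profile}. \qed

\subsection{Further questions}\label{sec-further}
It remains open whether \eqref{eq-profile} holds in every union of unit balls for all $\theta\leq\frac\pi2$. Our proof of Theorem \ref{thm-profile}$(i)$ uses the bound on $\theta$ only in Proposition \ref{prop-iso2}, where the density $\varrho$ changes sign once $\gamma>\frac\pi{2n}$. That proposition ignores the container. A substitute for larger caps should use the interior ball condition along $\partial\Sigma$, as \eqref{eq-LY} does.

We have not characterized the equality cases. Obtuse angles are not covered either, because Lemma \ref{lem-mono} needs $\cos\theta\geq0$. Finally, it would be interesting to know whether the higher quermassintegrals of \cite{SWX,WengXia} have analogues in a general container that satisfy a similar comparison.

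\appendix
\section{Two elementary lemmas}

\begin{lem}\label{lem-cosh}
For all $t>0$ and $q\in\R$, we have $t\exp(1-t-q^2/t)\cosh q\leq1$.
\end{lem}

\begin{proof}
If $t\leq2$, use $\log t\leq t-1$ and $\log\cosh q\leq q^2/2\leq q^2/t$. If $t\geq2$, we claim that
\begin{equation*}
\log\cosh q\leq\frac{q^2}t+\frac{t-2}4 .
\end{equation*}
For $|q|\leq1$, this follows from $\log\cosh q\leq q^2/2$. For $|q|\geq1$, it follows from $\log\cosh q\leq|q|-\frac12$ and $|q|\leq q^2/t+t/4$. So the logarithm of the expression in the lemma is at most $\log t+\frac12-\frac34t$. This function is negative at $t=2$ and decreasing for $t\geq2$.
\end{proof}

The second lemma is Cormack's identity \cite{Co}, after a change of variable. We include a proof.

\begin{lem}\label{lem-cormack}
For $0<p<a$ and every integer $m\geq0$,
\begin{equation*}
J_m:=\int_p^a\frac{T_m(p/b)\,T_m(a/b)\,b\,db}{\sqrt{b^2-p^2}\sqrt{a^2-b^2}}=\frac\pi2 .
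\end{equation*}
\end{lem}

\begin{proof}
Direct integration gives $J_0=\frac\pi2$, and the substitution $b\mapsto ap/b$ gives $J_1=J_0$. Write $a/b=\cosh x$, $p/b=\cos\varphi$ and $\zeta=x+i\varphi$. Then
\begin{equation*}
T_m(p/b)\,T_m(a/b)=\operatorname{Re}\cosh m\zeta,\qquad\frac{b\,db}{\sqrt{b^2-p^2}\sqrt{a^2-b^2}}=\frac{d\zeta}{i\sinh\zeta}.
\end{equation*}
For $m\geq1$ we have $\cosh(m+1)\zeta-\cosh(m-1)\zeta=2\sinh m\zeta\sinh\zeta$. Hence
\begin{equation*}
J_{m+1}-J_{m-1}=\frac2m\operatorname{Im}\big[\cosh m\zeta\big]_{b=p}^{b=a}=0,
\end{equation*}
because $\zeta$ is real at $b=p$ and purely imaginary at $b=a$.
\end{proof}

\end{document}
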